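\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dimH}{dim_H}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\R}{\mathbb R}
\newcommand{\hm}{\mathcal H}
\newcommand{\lm}{\mathcal L}

\begin{document}

\title[A short proof of the projection theorem]
{A short proof of the Besicovitch--Federer projection theorem for
transversal families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hovila, J\"arvenp\"a\"a, J\"arvenp\"a\"a and Ledrappier proved that a set of
finite $m$-dimensional measure is purely unrectifiable exactly when almost all
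maps of a transversal family send it to a null set. We give a short proof, in
all dimensions, from Lebesgue's differentiation theorem, Fubini's theorem and
the area formula. No case of the classical projection theorem is assumed. We
also recover their theorem on the union of the complete geodesics of a pair of
pants.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $S$ be a hyperbolic \emph{pair of pants}, that is, a three-holed sphere of
curvature $-1$ with geodesic boundary, and let $\delta\in(0,1)$ be the critical
exponent of its fundamental group. Denote by $C(S)$ the union of the geodesics
that run forever in both directions without reaching $\partial S$. Hovila,
E.~J\"arvenp\"a\"a, M.~J\"arvenp\"a\"a and Ledrappier determined the size of
this set. Below, $\lm^d$ and $\hm^s$ are the Lebesgue and Hausdorff outer
measures, normalized so that $\hm^d=\lm^d$ in $\R^d$, and $\dimH$ is Hausdorff
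dimension.

\begin{theorem}[{\cite[Theorem 1.1]{HJJL}}]\label{pants}
If $\delta>1/2$, then $\lm^2(C(S))>0$. If $\delta\le1/2$, then
$\lm^2(C(S))=0$ and $\dimH C(S)=1+2\delta$.
\end{theorem}

Apart from the vanishing of the area at $\delta=1/2$, this goes back to
Ledrappier and Lindenstrauss \cite{LL}. The critical case was obtained in
\cite{HJJL} from the following theorem, which is the main result of that paper
and the subject of this one. Throughout, $1\le m\le l$ and $m<n$.
Transversality is recalled in Definition~\ref{transversal}.

\begin{theorem}[{\cite[Theorem 1.2]{HJJL}}]\label{main}
Consider a transversal family $\{P_\lambda:\R^n\to\R^m\}_{\lambda\in\Lambda}$,
indexed by an open set $\Lambda\subset\R^l$. For an $\hm^m$-measurable set
$E\subset\R^n$ with $\hm^m(E)<\infty$, the following are equivalent:
\begin{itemize}
\item[(i)] $E$ is purely $m$-unrectifiable;
\item[(ii)] $\hm^m(P_\lambda(E))=0$ for $\lm^l$-almost every
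$\lambda\in\Lambda$.
\end{itemize}
\end{theorem}

For orthogonal projections the theorem is due to Besicovitch \cite{B1} and
Federer \cite{F1}. White \cite{W} gave another proof of Federer's theorem, which
takes Besicovitch's planar theorem as its starting point. Later work includes
quantitative estimates for nonlinear families in the plane \cite{DT,LMT} and
Tasso's extensions to wider classes of measures \cite{T1,T2}.

The argument closest to ours is the one in \cite{HJJL}, which adapts the three
alternatives of Besicovitch and Federer. For (i)$\Rightarrow$(ii) it calls on
the conical density theorem \cite[15.13--15.15]{Ma}, on a covering lemma for the
points of infinite conical density \cite[3.3.9]{F2}, and on the zero--infinity
density theorem for outer measures of Mickle and Rad\'o \cite{MR},
\cite[Theorem 18.5]{Ma}. The last of these is applied on $m$-dimensional slices
of $\Lambda$, from which the cones are then reassembled. For
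(ii)$\Rightarrow$(i) it shows that every $P_\lambda$ is a submersion and follows
the motion of the kernel of its derivative.

We keep the classical cones, but none of these results is needed. There are
three changes.
\begin{itemize}
\item[--] One inequality takes the place of the three alternatives. It bounds
the mass of a thin cone by the proportion of bad parameters nearby
(Lemma~\ref{key}), and it is proved by estimating a double integral in two ways.
The parameter space is not sliced, no auxiliary outer measure is introduced, and
the case of infinite conical density never arises.
\item[--] A bound on the diameter of a tube takes the place of the conical
density theorem. At density points of the \emph{image} it directly gives a
Lipschitz right inverse of $P_\lambda$ (Lemma~\ref{inverse}).
\item[--] The converse follows by counting the points of a net in a sphere
(Lemma~\ref{rank}).
\end{itemize}

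Several ideas are borrowed. Isolated points of fibres and the covering of a tube
by two cones come from Besicovitch and Federer; see
\cite[Lemma 15.14 and Chapter 18]{Ma}. Lemma~\ref{key} is an integrated form of
the mechanism behind the Mickle--Rad\'o theorem, written with a distance weight
in the manner of Marcinkiewicz. Maximal functions of projected measures are also
used to control cones in D\k{a}browski's quantitative work in the plane
\cite{D}. The net argument is familiar from embedding theorems such as
\cite{SYC}.

Section~\ref{projections} contains the whole proof of Theorem~\ref{main}. In
Section~\ref{geodesics} we deduce Theorem~\ref{pants} by applying Besicovitch's
duality between points and lines \cite{B2} in the Klein model.

\section{Projections}\label{projections}

Balls $B(x,r)$ are closed, and $\omega_d$ is the volume of the unit ball of
$\R^d$. The space $\R^0$ is a single point of mass $\omega_0=1$. A set
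$E\subset\R^n$ is \emph{purely $m$-unrectifiable} if $\hm^m(E\cap g(V))=0$ for
every $V\subset\R^m$ and every Lipschitz map $g:V\to\R^n$. Since Lipschitz maps
extend, it is enough to test $V=\R^m$.

We use two forms of Lebesgue's differentiation theorem \cite[Chapter 2]{Ma} and
one consequence of the area formula \cite[3.2.3]{F2}.
\begin{itemize}
\item[(L1)] If $\nu$ is a finite Borel measure on $\R^d$, then
$\sup_{t>0}t^{-d}\nu(B(u,t))<\infty$ for $\lm^d$-almost every $u$.
\item[(L2)] Almost every point $u$ of a set $V\subset\R^d$ is a density point,
that is, $\lm^d(V\cap B(u,t))/(\omega_dt^d)\to1$ as $t\to0$. (For
non-measurable $V$, pass to a measurable hull.)
\item[(A)] Let $g:\R^m\to\R^d$ be locally Lipschitz, $d\ge m$, and let
$V\subset\R^m$ be Borel. Then $\hm^m(g(V))>0$ if and only if $Dg$ exists and is
injective on a Borel subset of $V$ of positive measure.
\end{itemize}

In the lemmas, $P:\Lambda\times\R^n\to\R^m$, $P(\lambda,x)=P_\lambda(x)$, is
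locally Lipschitz, $E\subset\R^n$ is \emph{compact} with $\hm^m(E)<\infty$, and
$\mu$ is the restriction of $\hm^m$ to $E$. Thus
\begin{equation}\label{lip}
\lm^m(P_\lambda(E\cap Y))\le\Lip(P_\lambda|_E)^m\,\mu(Y)
\quad\text{for all }Y\subset\R^n.
\end{equation}
Transversality plays no part in the first two lemmas.

\begin{definition}
For $a\in\R^n$, $\lambda\in\Lambda$ and $r,s>0$, the \emph{cone} of length $r$
and aperture $s$ at $a$ is
\[
X(a,r,\lambda,s)=\{x\in B(a,r):|P_\lambda(x)-P_\lambda(a)|<s|x-a|\}.
\]
\end{definition}

\begin{lemma}\label{inverse}
Fix $\lambda\in\Lambda$ and $r_0>0$. Let $A\subset E$ be purely
$m$-unrectifiable, and suppose that every $a\in A$ satisfies
\begin{equation}\label{light}
\lim_{s\to0}\ \sup_{0<r\le r_0}\frac{\mu(X(a,r,\lambda,s))}{(rs)^m}=0.
\end{equation}
Then $\lm^m(P_\lambda(A))=0$.
\end{lemma}

\begin{proof}
Write $p=P_\lambda$. By \eqref{lip} and \eqref{light}, after splitting $A$ into
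countably many pieces we may assume that $\diam A\le r_0$ and that, for some
$s_0>0$,
\begin{equation}\label{uniform}
\lm^m\big(p(A\cap X(a,r,\lambda,s))\big)
\le\frac{\omega_m}4\Big(\frac{rs}6\Big)^m
\quad\text{for }a\in A,\ r\le r_0,\ s\le s_0.
\end{equation}
We claim that for all $u\in\R^m$ and $t>0$ the tube $Y=A\cap p^{-1}(B(u,t))$
satisfies
\begin{equation}\label{short}
\lm^m(p(A)\cap B(u,t))>\tfrac12\omega_mt^m
\quad\Longrightarrow\quad\diam Y\le6t/s_0.
\end{equation}
Indeed, suppose that $r:=\diam Y>6t/s_0$, and put $s=6t/r<s_0$. Choose
$a,b\in Y$ with $|a-b|>2r/3$. Each $x\in Y$ is farther than $r/3$ from $a$ or
from $b$, whereas $\diam p(Y)\le2t=sr/3$. Hence
\[
Y\subset X(a,r,\lambda,s)\cup X(b,r,\lambda,s).
\]
By \eqref{uniform}, the set $p(Y)=p(A)\cap B(u,t)$ has measure at most
$\frac12\omega_mt^m$. This proves \eqref{short}.

By (L2), almost all of $p(A)$ is covered by countably many sets $V\subset p(A)$
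such that the hypothesis of \eqref{short} holds whenever $u\in V$ and
$0<t\le\diam V$. Given such a $V$, choose for each $u\in V$ a point $g(u)\in A$
with $p(g(u))=u$. Taking $t=|u-u'|$ in \eqref{short} shows that
$|g(u)-g(u')|\le6|u-u'|/s_0$ for $u,u'\in V$. Pure unrectifiability now gives
$\hm^m(g(V))=0$, so $V=p(g(V))$ is null.
\end{proof}

Our task is therefore to verify \eqref{light} at enough points. The candidates
are the following.

\begin{definition}
For $k=1,2,\dots$, let $G_k$ be the set of pairs
$(\lambda,a)\in\Lambda\times E$ such that
\begin{gather}
\mu(\{x:|P_\lambda(x)-P_\lambda(a)|<t\})\le kt^m
\quad\text{for all }t>0,\label{tube}\\
P_\lambda(x)\ne P_\lambda(a)
\quad\text{for all }x\in E\text{ with }0<|x-a|\le1/k.\label{isolated}
\end{gather}
Its sections are $E_k(\lambda)=\{a:(\lambda,a)\in G_k\}$ and
$\Lambda_k(a)=\{\lambda:(\lambda,a)\in G_k\}$.
\end{definition}

\begin{lemma}\label{good}
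The sets $G_k$ are Borel. For every $\lambda\in\Lambda$, the image of
$E\setminus\bigcup_kE_k(\lambda)$ under $P_\lambda$ is $\lm^m$-null.
\end{lemma}

\begin{proof}
By Fatou's lemma the left side of \eqref{tube} is lower semicontinuous in
$(\lambda,a)$, so \eqref{tube} is a closed condition. The triples
$(\lambda,a,x)$ violating \eqref{isolated} form a $\sigma$-compact set, and hence
so do the pairs $(\lambda,a)$ violating it. Thus $G_k$ is Borel.

Fix $\lambda$, and let $N_j(u)$ be the number of half-open dyadic cubes $Q$ of
side $2^{-j}$ that meet the fibre $E\cap P_\lambda^{-1}(u)$. As $j\to\infty$,
$N_j(u)$ increases to the number of points in the fibre. By \eqref{lip},
\[
\int N_j\,d\lm^m=\sum_Q\lm^m(P_\lambda(E\cap Q))
\le\Lip(P_\lambda|_E)^m\mu(E).
\]
So for almost every $u$ the fibre is finite and, moreover, the conclusion of (L1)
holds for the image measure $\nu=(P_\lambda)_*\mu$. Every point of such a fibre
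belongs to $E_k(\lambda)$ for large $k$.
\end{proof}

From now on the family is transversal in the sense of
\cite[Definition 2.4]{HJJL}, a notion adapted from Peres and Schlag \cite{PS}.

\begin{definition}\label{transversal}
For distinct $x,y\in\R^n$ put
\[
T_{x,y}(\lambda)=\frac{P_\lambda(x)-P_\lambda(y)}{|x-y|}.
\]
The family is \emph{transversal} if $P$ is $C^1$, is twice differentiable in
$\lambda$, and for each compact $K\subset\R^n$ the following holds. The
derivatives $D_\lambda P$ and $D^2_\lambda P$ are bounded on $\Lambda\times K$,
and there are $C_T,C_L>0$ such that, for all $\lambda\in\Lambda$ and all
$T=T_{x,y}$ with distinct $x,y\in K$,
\begin{gather}
|T(\lambda)|\le C_T\quad\Longrightarrow\quad
\det\big(DT(\lambda)DT(\lambda)^{\top}\big)\ge C_T^2,\label{det}\\
\|D^2T(\lambda)\|\le C_L.\label{second}
\end{gather}
\end{definition}

Conditions \eqref{det} and \eqref{second} are used only through a standard
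uniform version of the inverse function theorem: where $T$ is small, it is part
of a coordinate system.

\begin{lemma}\label{chart}
Let $K\subset\R^n$ be compact and $\lambda_0\in\Lambda$. There are $L\ge1$ and a
ball $B=B(\lambda_0,\rho)\subset\Lambda$, $0<\rho\le1$, with the following
property. If $x,y\in K$ are distinct and $T=T_{x,y}$ satisfies
$\min_B|T|\le\rho$, then there is an $L$-bi-Lipschitz bijection
$\Phi:\R^l\to\R^m\times\R^{l-m}$ whose first component equals $T$ on $B$, and
$\Phi(\lambda_0)=(T(\lambda_0),0)$.
\end{lemma}

\begin{proof}
All bounds below are uniform in $x,y$. On a fixed ball in $\Lambda$ centred at
$\lambda_0$ the map $T$ is bounded, because $P$ is locally Lipschitz. By
\eqref{second} and Taylor's formula, $DT$ is bounded there too. For small $\rho$
the hypothesis therefore forces $|T(\lambda_0)|\le C_T$. By \eqref{det}, the $m$
singular values of $M=DT(\lambda_0)$ then lie in a fixed interval $[c,1/c]$,
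where $0<c\le1$. Let $\pi$ be the orthogonal projection onto $\ker M$, which we
identify isometrically with $\R^{l-m}$. The affine bijection
\[
\Phi_0(\lambda)=\big(T(\lambda_0)+M(\lambda-\lambda_0),\,
\pi(\lambda-\lambda_0)\big)
\]
is $(1/c)$-bi-Lipschitz. Take $\rho\le c/(2C_L)$, so that
$R(\lambda)=T(\lambda)-T(\lambda_0)-M(\lambda-\lambda_0)$ is $(c/2)$-Lipschitz on
$B$. Extend $R|_B$ to $\R^l$, with the same constant, by composing it with the
nearest point map onto $B$. Then $\Phi=\Phi_0+(R,0)$ is $(2/c)$-bi-Lipschitz. It
is onto because $\lambda\mapsto\Phi_0^{-1}(z-(R(\lambda),0))$ is a contraction for
every $z$.
\end{proof}

The next lemma is the heart of the proof. A point of a thin cone at $a$ has the
same image as $a$ for some nearby parameters. By \eqref{isolated} these
parameters are bad, that is, they lie outside $\Lambda_k(a)$. On the other hand,
\eqref{tube} at the nearest good parameter limits the mass that each bad
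parameter can account for.

\begin{lemma}\label{key}
Let $(\lambda_0,a)\in G_k$, and take $L$ and $\rho$ from Lemma~\ref{chart} with
$K=E$. For $0<r\le1/k$ and $0<s\le\rho/(3L)$,
\begin{equation}\label{keyineq}
\frac{\mu(X(a,r,\lambda_0,s))}{(rs)^m}
\le Ck\,\frac{\lm^l\big(B(\lambda_0,3Ls)\setminus\Lambda_k(a)\big)}{s^l},
\end{equation}
where $C$ depends only on $l$, $m$ and $L$.
\end{lemma}

\begin{proof}
Write $X=E\cap X(a,r,\lambda_0,s)$ and $B'=B(\lambda_0,3Ls)\subset B$. Let $F$ be
any compact set with $\lambda_0\in F\subset B'\cap\Lambda_k(a)$, and put
$h(\lambda)=\dist(\lambda,F)$. We estimate in two ways the integral
\[
I=\int_X\int_{B'\setminus F}
\frac{\mathbf 1\{|T_{x,a}(\lambda)|<h(\lambda)\}}{h(\lambda)^m}
\,d\lambda\,d\mu(x).
\]
For each $x\in X$ we have $|T_{x,a}(\lambda_0)|<s\le\rho$, so Lemma~\ref{chart}
applies to $T_{x,a}$. In particular, $T_{x,a}$ is $L$-Lipschitz on $B'$.

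\emph{Upper bound.} Fix $\lambda\in B'\setminus F$ and a nearest point
$\lambda'\in F$. If $x\in X$ and $|T_{x,a}(\lambda)|<h(\lambda)$, then
$|T_{x,a}(\lambda')|<2Lh(\lambda)$, and so
\[
|P_{\lambda'}(x)-P_{\lambda'}(a)|<2Lrh(\lambda).
\]
By \eqref{tube} at $(\lambda',a)$, these points $x$ have $\mu$-measure at most
$k(2Lrh(\lambda))^m$. Integrating first in $x$, we get
\begin{equation}\label{upper}
I\le k(2Lr)^m\lm^l(B'\setminus F).
\end{equation}

\emph{Lower bound.} Fix $x\in X$, and let $\Phi$ be the map given by
Lemma~\ref{chart} for $T_{x,a}$. For $w\in\R^{l-m}$ with $|w|\le s$, put
$\lambda_w=\Phi^{-1}(0,w)$ and $h_w=h(\lambda_w)$. Then
$|\lambda_w-\lambda_0|\le2Ls$ and $T_{x,a}(\lambda_w)=0$. Since
$0<|x-a|\le1/k$, condition \eqref{isolated} shows that $\lambda_w\notin F$. As
$F$ is closed and contains $\lambda_0$, we have $0<h_w\le2Ls$.

If $v\in\R^m$ and $|v|<h_w/(2L)$, then $\lambda=\Phi^{-1}(v,w)$ satisfies
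$|\lambda-\lambda_w|<h_w/2$. Consequently
\[
\lambda\in B'\setminus F\quad\text{and}\quad
|T_{x,a}(\lambda)|=|v|<h_w/2<h(\lambda)<2h_w.
\]
Since $\Phi$ multiplies volumes by at most $L^l$, the inner integral in $I$ is at
least
\[
L^{-l}\int_{|w|\le s}\int_{|v|<h_w/(2L)}\frac{dv\,dw}{(2h_w)^m}
=\frac{\omega_m\omega_{l-m}}{L^l(4L)^m}\,s^{l-m}=:c_1s^{l-m}.
\]
Thus $I\ge c_1s^{l-m}\mu(X)$. Compare this with \eqref{upper} and take the
infimum over $F$. By inner regularity of $\lm^l$, the result is \eqref{keyineq}.
\end{proof}

One more lemma is required for the converse implication.

\begin{lemma}\label{rank}
Let $a\in\R^n$ and let $W\subset\R^n$ be an $m$-dimensional linear subspace. Then
$M_\lambda=D_xP_\lambda(a)$ is injective on $W$ for almost every
$\lambda\in\Lambda$.
\end{lemma}

\begin{proof}
It suffices to work in a ball $B=B(\lambda_0,\rho)$ given by Lemma~\ref{chart}
for $K=B(a,1)$. Let $|e|=1$, $0<\tau\le1$ and $0<s\le\rho$. The set
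$\{\lambda\in B:|T_{a+\tau e,a}(\lambda)|<s\}$ is either empty or contained in
$\Phi^{-1}(B(0,s)\times B(0,L\rho))$. Its measure is therefore at most $Cs^m$,
with $C$ independent of $e$, $\tau$ and $s$. Letting $\tau\to0$, we obtain from
Fatou's lemma
\[
\lm^l(\{\lambda\in B:|M_\lambda e|<s\})\le Cs^m.
\]
Put $H=1+\max_B\|M_\lambda\|$. The unit sphere of $W$ has dimension $m-1$, so it
contains an $(s/H)$-net of at most $C's^{1-m}$ points, with $C'$ independent of
$s$. If $\lambda\in B$ and $M_\lambda$ annihilates a unit vector of $W$, then
$|M_\lambda e|<s$ for some $e$ in the net. These parameters thus have measure at
most $CC's$. Let $s\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By inner regularity, $E$ is the union of countably many compact sets and an
$\hm^m$-null set, whose image under every $P_\lambda$ is null. Each of (i) and
(ii) holds for $E$ exactly when it holds for all these compact sets. So we may
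assume that $E$ is compact.

(i)$\Rightarrow$(ii). Let $Z_k$ be the set of $(\lambda,a)\in G_k$ such that
$\lambda$ is not a density point of $\Lambda_k(a)$. This set is Borel, since
$\lm^l(B(\lambda,t)\cap\Lambda_k(a))$ is a Borel function of $(\lambda,a)$ and
density can be tested with rational $t$. By (L2) and Fubini's theorem,
$(\lm^l\times\mu)(Z_k)=0$. Hence almost every $\lambda$ has the following
property: for every $k$, it is a density point of $\Lambda_k(a)$ for
$\mu$-almost every $a\in E_k(\lambda)$.

Fix such a $\lambda$. By Lemma~\ref{key}, condition \eqref{light} holds with
$r_0=1/k$ at $\mu$-almost every $a\in E_k(\lambda)$. Lemma~\ref{inverse} and
\eqref{lip} give $\lm^m(P_\lambda(E_k(\lambda)))=0$ for every $k$. By
Lemma~\ref{good}, $\lm^m(P_\lambda(E))=0$.

(ii)$\Rightarrow$(i). Suppose that $\hm^m(E\cap g(\R^m))>0$ for a Lipschitz map
$g:\R^m\to\R^n$. By (A), $Dg$ exists and is injective on a Borel set
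$V\subset g^{-1}(E)$ of positive measure. For each $u\in V$, Lemma~\ref{rank}
shows that
\[
D(P_\lambda\circ g)(u)=D_xP_\lambda(g(u))\,Dg(u)
\]
is injective for almost every $\lambda$. This matrix is a Borel function of
$(\lambda,u)$. By Fubini's theorem, for almost every $\lambda$ it is injective at
almost every $u\in V$. For these $\lambda$, (A) gives
$\hm^m(P_\lambda(E))\ge\hm^m(P_\lambda(g(V)))>0$, so (ii) fails.
\end{proof}

\begin{remark}
Differentiability in $x$ was used only for (ii)$\Rightarrow$(i). As in
\cite{HJJL}, the implication (i)$\Rightarrow$(ii) therefore remains true when $P$
is locally Lipschitz instead of $C^1$.
\end{remark}

\section{Geodesics on a pair of pants}\label{geodesics}

\subsection{Limit sets and chords}

We recall some standard facts. One has $S=N/\Gamma$, where $\Gamma$ is a convex
cocompact Fuchsian group and $N\subset\mathbb H^2$ is the convex hull of its
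limit set $\Omega\subset S^1$. The Patterson measure of $B(\xi,r)$ is comparable
to $r^\delta$, uniformly for $\xi\in\Omega$ and $0<r\le1$ \cite[Section 3]{S}.
Hence $\hm^1(\Omega)=0$, every nonempty relatively open subset of
$\Omega\times\Omega$ has positive and finite $\hm^{2\delta}$-measure, and
$\Omega\times\Omega$ can be covered by $O(r^{-2\delta})$ balls of radius $r$.

The set $\Omega\times\Omega$ is purely $1$-unrectifiable. Indeed, if
$g=(g_1,g_2):\R\to\R^2\times\R^2$ is Lipschitz, then (A) gives $g_1'=g_2'=0$
almost everywhere on $V=g^{-1}(\Omega\times\Omega)$. By (A) again,
$\hm^1(g(V))=0$.

In the Klein model the complete geodesics in $N$ are the open Euclidean chords
with both endpoints in $\Omega$. Let $Z$ be their union. The preimage of $C(S)$
in $N$ is $Z$ with the countably many boundary chords of $N$ removed. The
quotient map is a local diffeomorphism, so it is enough to prove
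Theorem~\ref{pants} with $Z$ in place of $C(S)$.

\subsection{Proof of Theorem~\ref{pants}}

For $t\in(-1,1)$ and $x\in\R^2$ put $P_t(x)=x_1+tx_2$. Here
$T_{x,y}(t)=e_1+te_2$ for a unit vector $e$, and $|e_1+te_2|\le1/3$ forces
$|e_2|\ge1/3$. So this family is transversal.

Given two distinct points of $\Omega$, rotate the disc so that their first
coordinates differ. Choose closed arcs $J_1,J_2$ centred at these points whose
projections to the first axis are separated by an open interval $U$. For
$(\xi,\eta)\in J_1\times J_2$, the line through $\xi$ and $\eta$ is the graph of
$t\mapsto x_1+tx_2$ for a unique $x\in\R^2$. The map $(\xi,\eta)\mapsto x$ is
smooth and injective, and its inverse is smooth because secants cross the circle
transversally. It is therefore bi-Lipschitz on $J_1\times J_2$.

Let $E$ be the image of $(\Omega\cap J_1)\times(\Omega\cap J_2)$. It is compact
and purely $1$-unrectifiable, and $0<\hm^{2\delta}(E)<\infty$. The
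$\sigma$-compact set
\[
Y=\{(t,P_t(x)):|t|<1,\ x\in E\}
\]
has vertical sections $P_t(E)$. Countably many sets of this kind, each in its own
rotated coordinates, cover $Z$. Conversely, $Y\cap(U\times\R)\subset Z$.

For the upper bounds, note that $Y$ can be covered by $O(r^{-1-2\delta})$ balls
of radius $r$. Thus $\dimH Z\le1+2\delta$, and $\lm^2(Z)=0$ if $\delta<1/2$. If
$\delta=1/2$, then almost every section $P_t(E)$ is null by Theorem~\ref{main}.
Fubini's theorem gives $\lm^2(Y)=0$, and again $\lm^2(Z)=0$.

For the lower bounds we use Marstrand's theorem \cite[Chapter 9]{Ma}: almost
every orthogonal projection of a planar Borel set $E$ has dimension
$\min\{1,\dimH E\}$, and has positive length if $\dimH E>1$. It applies to $P_t$,
which is a multiple of the projection in the direction $(1,t)$. If $\delta>1/2$,
integration over $t\in U$ gives $\lm^2(Z)>0$. If $\delta\le1/2$ and
$0<\sigma<2\delta$, the slicing inequality \cite[Theorem 7.7]{Ma} gives, with
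$c_\sigma>0$,
\[
\hm^{1+\sigma}(Y\cap(U\times\R))
\ge c_\sigma\int_U^*\hm^\sigma(P_t(E))\,dt=\infty.
\]
Hence $\dimH Z\ge1+2\delta$. \qed

\end{document}
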